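# Recursion operators and the symmetry algebra of stationary Nizhnik–Veselov–Novikov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a closed formula for a recursion operator of the stationary Nizhnik–Veselov–Novikov equation of arbitrary odd orders $(m,n)$. We prove that this operator is hereditary and generates $m+n-1$ commuting hierarchies of local symmetries, together with their master symmetries. For $m=n=3$ it is the operator of Marvan and Sergyeyev, so their three conjectures follow. In that case we also find all local symmetries.

In this letter we determine the symmetry algebra of the stationary Nizhnik–Veselov–Novikov (NVN) equation
$$u_{yyy}=u_{xxx}-3(vu)_x+3(wu)_y,\qquad w_x=u_y,\qquad v_y=u_x, \tag{1}$$
and construct recursion operators for all its higher analogues. Marvan and Sergyeyev [1] found a recursion operator for (1) and made three conjectures: the five hierarchies it generates are local and commute, it maps the scaling symmetry to a master symmetry, and it is hereditary in the sense of [2]. We know of no earlier proof of any of them. Locality criteria such as [3] assume the hereditary property, which is hard to check on the long formulas of [1].

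We replace these formulas by a short one, valid for all odd orders $m,n$, and prove the three statements in that generality (Theorem 1). We then show that the five hierarchies and the scaling span all local symmetries of (1) (Theorem 2), and that for $m=n=3$ our operator is the one of [1] (Theorem 3).

The construction follows the idea of Gürses, Karasu and Sokolov [4] of multiplying by the Lax operator and correcting by a remainder; see [1, 5] for the related approach through zero curvature representations. We use Shiota's calculus [6] for the two-component BKP hierarchy, and an operator version of the BKP bilinear identity [7]. System (2) below and the Lax form of its flows appear in [8] as the $(m,n)$-reduction of that hierarchy. The commuting flows themselves go back to Veselov and Novikov [9]. Recursion operators for reductions of one-component BKP were given in [10]. For the even reductions of type $D$, bi-Hamiltonian structures and Virasoro symmetries are treated in [11].

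Let $m,n$ be odd positive integers, and put
$$H=\partial_x\partial_y-u,\qquad B=P\partial_x-Q\partial_y,$$
$$P=\partial_x^{m-1}+\sum_{i=0}^{(m-3)/2}\partial_x^i v_i\partial_x^i,\qquad Q=\partial_y^{n-1}+\sum_{i=0}^{(n-3)/2}\partial_y^i w_i\partial_y^i .$$
The stationary NVN equation of orders $(m,n)$ is
$$HB+B^*H\equiv(\partial_xP_y\partial_x+\partial_xPu-uP\partial_x)-(\partial_yQ_x\partial_y+\partial_yQu-uQ\partial_y)=0, \tag{2}$$
where $*$ denotes the formal adjoint. Both brackets are self-adjoint. Hence (2) consists of $D_xP(u)=D_yQ(u)$ and one equation for each of $D_yv_i$, $D_xw_i$. For $m=n=3$, $v_0=-3v$, $w_0=-3w$, it is (1).

Put $D=D_x+D_y$ and eliminate $D_x$. Then (2) can be solved for $D_y^{\max(m,n)}u$, $D_yv_i$ and $D_yw_i$. To see that the substitutions terminate, give $D,D_y,u,v_i,w_i$ the degrees $1,1,2,m-1-2i,n-1-2i$. Rank derivatives by degree, then put those of $v_i,w_i$ above those of $u$, and then compare orders in $D_y$. Each substitution lowers the rank.

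Thus (2) is an evolution system with space derivative $D$ and time derivative $D_y$. Let $\mathcal A$ be its algebra of differential polynomials over $\mathbb C$. We grade $\mathcal A$ by *weight*, so that $\partial_x,\partial_y$ have weights $1,m/n$ and $H,B$ are homogeneous.

Let $\mathcal B$ be any commutative $\mathbb C$-algebra with commuting derivations $D_x,D_y$ and a given solution of (2). We assume that every closed form $a\,dx+b\,dy$ over $\mathcal B$ is exact. A *symmetry* is a derivation $X:\mathcal A\to\mathcal B$ commuting with $D_x,D_y$. Equivalently, it is a solution $(U,C)=(X(u),X(B))$ of the linearization of (2). In particular, symmetries may be nonlocal.

Write $\partial_1=\partial_x$, $\partial_2=\partial_y$, and
$$\mathcal D=\mathcal B[\partial_x,\partial_y],\qquad \mathcal E_i=\mathcal B((\partial_i^{-1})),\qquad N_i=\partial_i^{-1}H.$$
The identification $\mathcal E_1=\mathcal E_1[\partial_y]/\mathcal E_1[\partial_y]N_1$ makes $\mathcal E_1$ a left $\mathcal D$-module, with
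$$\partial_x\cdot\Phi_1=\partial_x\Phi_1,\qquad \partial_y\cdot\Phi_1=D_y(\Phi_1)+\Phi_1\partial_x^{-1}u .$$
The same holds for $\mathcal E_2$ with $x,y$ interchanged. Put
$$\mathcal E=\mathcal E_1\oplus\mathcal E_2,\qquad \psi=(1,1),\qquad M=\mathcal D\cdot\psi,$$
and let $\mathcal E^-$ consist of the pairs of negative order. Note that $H\cdot\psi=0$.

Modulo $\mathcal DH$, every element of $\mathcal D$ is equal to a *reduced* operator $T=T_0+T_1+T_2$, where $T_0\in\mathcal B$ and $T_i\in\mathcal B[\partial_i]\partial_i$. The differential part of the $i$th component of $T\cdot\psi$ is $T_0+T_i$. Therefore a reduced $T$ is determined by $T\cdot\psi$, and $M\cap\mathcal E^-=0$. Moreover, $M\oplus\mathcal E^-$ consists of the pairs with equal free terms.

Let $(L_1,L_2)=B\cdot\psi$. By (2) we have $H\cdot L_i=0$, that is, $[N_i,L_i]=0$. Hence the operator
$$\lambda\Phi=(\Phi_1L_1,\Phi_2L_2)$$
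commutes with the action of $\mathcal D$. It satisfies $\lambda\psi=B\cdot\psi$, so it preserves $M$. Finally, define
$$\Phi_i^\dagger=-\partial_i^{-1}\Phi_i^*\partial_i,\qquad \langle\Phi,\Psi\rangle=\operatorname{res}\Phi_1\partial_x^{-1}\Psi_1^*-\operatorname{res}\Phi_2\partial_y^{-1}\Psi_2^*,$$
$$\chi_\Phi(T)=\langle T\cdot\Phi,\psi\rangle+\langle T\cdot\psi,\Phi\rangle,\qquad T\in\mathcal D.$$
The map $\dagger$ is an involution of Lie algebras, and $N_i^\dagger=N_i$. We have $\Phi_i^\dagger=\Phi_i$ exactly when $\Phi_i\partial_i^{-1}$ is self-adjoint. In that case the differential part of $\Phi_i$ is a self-adjoint differential operator times $\partial_i$.

**Lemma 1.** *(a) The form $\langle\,,\rangle$ vanishes on $M\times M$.*

*(b) For $\Phi\in\mathcal E^-$, the functional $\chi_\Phi$ vanishes on reduced operators if and only if $\Phi^\dagger=\Phi$.*

*(c) We have $L_i^\dagger=L_i$ and $\langle\lambda\Phi,\Psi\rangle=-\langle\Phi,\lambda\Psi\rangle$.*

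*Proof.* The form is $\mathcal B$-bilinear. Substituting the formulas for the action gives
$$D_x\langle\Phi,\Psi\rangle=\langle\partial_x\cdot\Phi,\Psi\rangle+\langle\Phi,\partial_x\cdot\Psi\rangle,$$
and likewise for $y$. Since $\langle\Phi,\psi\rangle$ is the difference of the free terms of $\Phi_1$ and $\Phi_2$, we have $\langle M,\psi\rangle=0$. Induction on the order of $T$ gives $\langle M,T\cdot\psi\rangle=0$, which is (a).

Let $\Phi\in\mathcal E^-$ or $\Phi=(L_1,L_2)$. In both cases $(\Phi_i-\Phi_i^\dagger)\partial_i^{-1}$ has order at most $-2$. We claim that
$$\chi_\Phi(\partial_x^j)=\operatorname{res}\partial_x^j(\Phi_1-\Phi_1^\dagger)\partial_x^{-1},\qquad j\ge0.$$
The right-hand side is the contribution of the first components. For $\Phi\in\mathcal E^-$, the second components contribute residues of operators of order at most $-2$. For $\Phi=(L_1,L_2)$, they contribute $-\operatorname{res}(\partial_x^j\cdot1)(L_2-L_2^\dagger)\partial_y^{-1}$, which vanishes for the same reason. This proves the claim, and there is a similar formula for $\partial_y^j$.

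An operator $A$ of negative order with $\operatorname{res}\partial^jA=0$ for all $j\ge0$ is zero, so (b) follows. Since $\chi_{B\cdot\psi}=0$ by (a), we also get $L_i^\dagger=L_i$. This says $L_i\partial_i^{-1}+\partial_i^{-1}L_i^*=0$, which gives (c). ∎

The monic roots $\Lambda_1=L_1^{1/m}$ and $\Lambda_2=(-L_2)^{1/n}$ commute with $N_1$ and $N_2$, respectively. Since $m,n$ are odd, $(\Lambda_i^j)^\dagger=(-1)^{j+1}\Lambda_i^j$. In particular, $\Lambda_i=\partial_i+O(\partial_i^{-1})$.

The central object of the construction is the space
$$\mathcal Z=\{\Phi\in\mathcal E:\ H\cdot\Phi\in M,\ \ (\lambda-B)\cdot\Phi\in M,\ \ \chi_\Phi=0\},\qquad \mathcal Z^-=\mathcal Z\cap\mathcal E^-.$$
We call an expression *local in $X$* if it is a linear differential operator over $\mathcal A$ applied to the components of $X$.

**Lemma 2.** *(a) We have $\mathcal Z=M\oplus\mathcal Z^-$ and $\lambda^2\mathcal Z\subset\mathcal Z$.*

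*(b) For $\Xi\in\mathcal Z^-$, the equations*
$$H\cdot\Xi=U\psi,\qquad(\lambda-B)\cdot\Xi=C\cdot\psi \tag{3}$$
*define a symmetry $\sigma(\Xi)=(U,C)$. We call $\Xi$ a potential of this symmetry.*

*(c) Every symmetry $X$ has a potential of the form*
$$\Xi_i=\sum_{j>0\ \mathrm{odd}}\xi_{ij}\Lambda_i^{-j}+(\text{a series with coefficients local in }X), \tag{4}$$
*where $D_x\xi_{ij}$ and $D_y\xi_{ij}$ are local in $X$. The potential is unique up to adding constants to the $\xi_{ij}$.*

*Proof.* (a) Lemma 1(a) gives $M\subset\mathcal Z$. The condition $\chi_\Phi(1)=0$ says that the free terms of $\Phi$ agree, which gives the decomposition. If $\Phi\in\mathcal Z$, then $\lambda^2\Phi$ satisfies the first two conditions because $\lambda M\subset M$. Also $(\lambda^2-B^2)\cdot\Phi\in M$, so Lemma 1(a), (c) yields $\chi_{\lambda^2\Phi}(T)=\chi_\Phi(TB^2)=0$.

(b) Taking differential parts shows that (3) holds with
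$$U=D_y\operatorname{res}\Xi_1=D_x\operatorname{res}\Xi_2,\qquad C=[\Xi_1,P\partial_x]_{\ge0}-[\Xi_2,Q\partial_y]_{\ge0}.$$
Both commutators are $\dagger$-invariant by Lemma 1(b), and their orders are at most $m-2$ and $n-2$. So $C$ is a variation of $B$ in the coefficients $v_i,w_i$. By (2) and (3),
$$HC\cdot\psi=(\lambda+B^*)H\cdot\Xi=(UB+B^*U)\cdot\psi .$$
Thus the linearization $HC+C^*H-UB-B^*U$ of (2) annihilates $\psi$. It is a reduced operator, so it is zero.

(c) For a symmetry $X=(U,C)$ and $\Xi\in\mathcal E^-$, equations (3) are equivalent to
$$X(N_i)=[\Xi_i,N_i],\qquad X(\Lambda_i)=[\Xi_i,\Lambda_i],\qquad i=1,2. \tag{5}$$
Indeed, $N_i\cdot\Xi_i=[N_i,\Xi_i]$ and $X(N_i)=-\partial_i^{-1}U$, so the first equations agree. Suppose they hold, write $B=L_i+A_iN_i$, and apply $X$. This gives
$$C\cdot1+B\cdot\Xi_i-\Xi_iL_i=X(L_i)-[\Xi_i,L_i].$$
The derivation $X-\operatorname{ad}\Xi_i$ kills $L_i$ if and only if it kills $\Lambda_i$, so the second equations agree too.

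We solve (5) for $i=1$ and omit the index. The operators $\alpha=X(\Lambda)$, $\beta=X(N)$ have negative order and satisfy $[\alpha,N]+[\Lambda,\beta]=0$. Suppose such a pair has order at most $-j$, with coefficients $a,b$ at $\partial_x^{-j}$. Then $D_ya=D_xb$. Choose $\xi_j$ with $D_x\xi_j=-a$ and $D_y\xi_j=-b$, and subtract $[\xi_j\Lambda^{-j},\Lambda]$ from $\alpha$ and $[\xi_j\Lambda^{-j},N]$ from $\beta$.

The new pair satisfies the same identity and has lower order. It is still local in $X$, because the subtracted terms contain only derivatives of $\xi_j$. Continuing, we obtain a solution $\sum_j\xi_j\Lambda^{-j}$ of (5). Its average under $\dagger$ also solves (5) and has the form (4).

For the resulting $\Xi$, the functional $\chi_\Xi$ vanishes on reduced operators by Lemma 1(b), and on $\mathcal DH$ by Lemma 1(a). Hence $\Xi\in\mathcal Z^-$. The difference of two potentials commutes with $\Lambda_i$ and $N_i$, so it is a series in $\Lambda_i^{-1}$ with constant coefficients. By $\dagger$-invariance it contains only odd powers. ∎

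Extend $\sigma$ to $\mathcal Z$ by $\sigma(M)=0$. The recursion operator is multiplication by $\lambda^2$:
$$\mathfrak R X=\{\sigma(\lambda^2\Phi):\ \Phi\in\mathcal Z,\ \sigma(\Phi)=X\}. \tag{6}$$
Explicitly, take a potential $\Xi$ of $(U,C)$ and put $T=(\Xi_1L_1^2)_{\ge0}+(\Xi_2L_2^2)_{>0}$. Then $\lambda^2\Xi-T\cdot\psi$ is a potential of the image $(\tilde U,\tilde C)$, and (3) gives
$$\tilde U\equiv UB^2-HT,\qquad \tilde C\equiv CB^2+[B,T]\pmod{\mathcal DH}. \tag{7}$$

For odd $j>0$, the pairs $(\Lambda_1^j,0)$ and $(0,\Lambda_2^j)$ lie in $\mathcal Z$. They are annihilated by $H$ and $\lambda-B$, and $\chi$ vanishes on them by $\dagger$-invariance. Put
$$K_j=-\sigma(\Lambda_1^j,0),\qquad \bar K_j=-\sigma(0,\Lambda_2^j).$$
With $A=(\Lambda_1^j)_{\ge0}$, a potential of $K_j$ is $A\cdot\psi-(\Lambda_1^j,0)$. Hence $K_j(H)=-HA-A^*H$, and these are the Veselov–Novikov flows. By (6),
$$K_{j+2m}\in\mathfrak RK_j,\qquad \bar K_{j+2n}\in\mathfrak R\bar K_j. \tag{8}$$

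Since $\lambda^l\psi\in M$, we have $K_{lm}=\bar K_{ln}$ for odd $l$. There are no other linear relations among these symmetries of $\mathcal A$. Indeed, the linear parts of $K_j(u)$ and $\bar K_j(u)$ are $D_x^ju$ and $D_y^ju$, and these satisfy no other relations modulo $D_x^mu=D_y^nu$. So (8) describes exactly $m+n-1$ hierarchies.

Substituting (4) in (7) gives
$$\mathfrak RX=\mathfrak DX-\sum_{j<2m}\xi_{1j}K_{2m-j}-\sum_{j<2n}\xi_{2j}\bar K_{2n-j}, \tag{9}$$
where $\mathfrak DX$ is local in $X$ and $j$ is odd and positive. The coefficient of each $\xi_{ij}$ is found by taking $X=0$ and $\xi_{ij}$ constant. Thus $\mathfrak R$ is a recursion operator in Guthrie's sense [12], and its only ambiguity lies in the constants of integration.

To form commutators of nonlocal symmetries, we must *lift* them to derivations of $\mathcal B$ commuting with $D_x,D_y$. For master symmetries we use a graded version $\mathcal U$ of the universal abelian covering [13]. It is obtained from $\mathcal A[x,y]$ by adjoining, one after another, primitives of homogeneous closed forms that are not yet exact, until none is left.

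The constants of $\mathcal U$ are $\mathbb C$. Indeed, suppose that a polynomial $f_d\zeta^d+f_{d-1}\zeta^{d-1}+\cdots$ of degree $d>0$ in a new primitive $\zeta$ were constant. Then $f_d\in\mathbb C$, and $-f_{d-1}/(d\,f_d)$ would already be a primitive of the same form.

Every homogeneous symmetry $X$ has a homogeneous lift to $\mathcal U$ that kills $x$ and $y$: define $X(\zeta)$ successively as a homogeneous primitive of $X(d\zeta)$. For the scaling symmetry we take the lift
$$S=E+xD_x+\tfrac mn\,yD_y,$$
where $E$ multiplies a homogeneous element by its weight. Then $[S,X]=\operatorname{wt}(X)X$.

By (9), $\mathfrak R0$ is spanned by symmetries of weight less than $2m$. So if $X$ is homogeneous of weight $e\ge0$, then $\mathfrak RX$ contains exactly one element of weight $e+2m$. This choice defines $\mathfrak R^lS$.

**Theorem 1.** *Let $m,n$ be any odd positive integers.*

*(i) The symmetries $K_j,\bar K_j$ are local and commute pairwise. Their span is preserved by $\mathfrak R$, for every choice of the constants of integration.*

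*(ii) The operator $\mathfrak R$ is hereditary. That is, for all lifted symmetries $X$, $Y$, $\tilde X\in\mathfrak RX$, $\tilde Y\in\mathfrak RY$, in any $\mathcal B$,*
$$[\tilde X,\tilde Y]\in\mathfrak R\big([\tilde X,Y]+[X,\tilde Y]-\mathfrak R[X,Y]\big). \tag{10}$$

*(iii) In $\mathcal U$, for all $k,l\ge0$, the following equalities of symmetries hold:*
$$[\mathfrak R^lS,K_j]=jK_{j+2ml},\qquad[\mathfrak R^lS,\bar K_j]=\tfrac{jm}{n}\bar K_{j+2nl},\qquad[\mathfrak R^kS,\mathfrak R^lS]=2m(l-k)\mathfrak R^{k+l}S.$$

*Proof.* For a lifted symmetry $X$ with potential $\Xi$, define an operator on $\mathcal E$ by $\nabla_X\Phi=X(\Phi)+\Phi\Xi$, componentwise. By (5), it commutes with right multiplication by $\Lambda_1$ and $\Lambda_2$, and hence with $\lambda$. Also by (5),
$$\nabla_X(T\cdot\Phi)=X(T)\cdot\Phi+T\cdot\nabla_X\Phi,\qquad T\in\mathcal D. \tag{11}$$
If $Y$ has potential $\Upsilon$, then
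$$\Xi_{[X,Y]}:=[\nabla_X,\nabla_Y]\psi=X(\Upsilon)-Y(\Xi)+[\Upsilon,\Xi]$$
has negative order and is $\dagger$-invariant. By the Jacobi identity it satisfies (5) for $[X,Y]$. So it is a potential of $[X,Y]$.

We now introduce two kinds of operators that preserve $M$. For $K=K_j$ or $\bar K_j$, put
$$\Pi_K=\nabla_K+f,$$
where $f$ is right multiplication by $(\Lambda_1^j,0)$ or $(0,\Lambda_2^j)$, respectively. With the potential of $K$ given above, $\Pi_K\psi\in M$. For $\tilde X\in\mathfrak RX$, choose potentials with $\tilde\Xi-\lambda^2\Xi\in M$, and put
$$\Gamma_X=\nabla_{\tilde X}-\lambda^2\nabla_X .$$
Then $\Gamma_X\psi\in M$. By (11), all $\Pi_K$ and $\Gamma_X$ preserve $M$, and therefore so do their commutators.

(i) The definition of $K_j,\bar K_j$ involves no integration, so they take values in $\mathcal A$. Their span is invariant by (8) and (9). For two of them, $K$ and $K'$, lifted to $\mathcal U$, we have
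$$\Xi_{[K,K']}=[\Pi_K,\Pi_{K'}]\psi\in M\cap\mathcal E^-=0.$$
Hence $[K,K']=0$.

(ii) Expanding $[\Gamma_X,\Gamma_Y]\psi\in M$ gives
$$\Xi_{[\tilde X,\tilde Y]}-\lambda^2\big(\Xi_{[\tilde X,Y]}+\Xi_{[X,\tilde Y]}-\lambda^2\Xi_{[X,Y]}\big)\in M .$$
Applying $\sigma$ and using (6), we obtain (10).

(iii) In the same way, $[\Gamma_X,\Pi_K]\psi\in M$ gives $[\tilde X,K]\in\mathfrak R[X,K]$. Start from $[S,K]=\operatorname{wt}(K)K$. The first two formulas follow by induction on $l$, using (8) and the uniqueness of the homogeneous image.

The third formula holds for $k=0$ or $l=0$ by the grading. We proceed by induction on $k+l$, using (10) with homogeneous potentials. It shows that $[\mathfrak R^{k+1}S,\mathfrak R^{l+1}S]$ is $\mathfrak R^{k+l+2}S$ times
$$2m\big((l-k-1)+(l+1-k)-(l-k)\big)=2m(l-k).\qquad∎$$

Since $\mathcal B$ is arbitrary, (10) covers arbitrary vector fields, as the definition in [2] requires. Indeed, let $\mathcal B_0\supset\mathcal A$ be any algebra to which $D$ extends as a surjective derivation. Take $\mathcal B=\mathcal B_0[[t]]$, with $D_y=\partial/\partial t$ and with $\mathcal A$ embedded by Taylor expansion in time. Every derivation of $\mathcal B_0$ commuting with $D$, that is, every evolutionary vector field on the Cauchy data, is then a lifted symmetry. At $t=0$, formula (10) is the hereditary identity for these fields.

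We now turn to the case $m=n=3$. Equation (1) is the stationary reduction of the NVN equation [14, 9], and it arises in the theory of isothermally asymptotic surfaces [15]. Let $\mathcal C$ be the algebra of smooth complex-valued functions of $x$, $y$ and finitely many jet coordinates of (1), defined on some connected open set. From now on a *local symmetry* is one with components in $\mathcal C$, so neither polynomiality nor homogeneity is assumed.

**Theorem 2.** *Every local symmetry of (1) is a linear combination, with constant coefficients, of $S$ and the symmetries $K_j,\bar K_j$.*

The proof combines formal diagonalization [16] and symbolic calculus [17] with three-wave resonances in the spirit of Zakharov and Schulman [18]. We first prepare these tools.

Write (1) as $D_yz=F$ for $z=(u,u_y,u_{yy},v,w)^T$. The nontrivial equations are
$$2u_{yyy}=D^3u-3D^2u_y+3Du_{yy}-3(vu)_x+3(wu)_y,\qquad v_y=Du-u_y,\qquad w_y=Dw-u_y.$$
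Primes will denote Fréchet derivatives in $z$. For $\Delta=\operatorname{diag}(1,D,D^2,1,1)$ we have
$$\Delta^{-1}F'\Delta=JD+O(D^{-1}),\qquad J=\begin{pmatrix}0&1&0&0&0\\0&0&1&0&0\\ \frac12&-\frac32&\frac32&0&0\\1&-1&0&0&0\\0&-1&0&0&1\end{pmatrix}.$$

At the zero solution, the linearization of (1) has the plane waves
$$(U,V,W)=(pq,p^2,q^2)\,e^{px+qy},\qquad pq(p^3-q^3)=0. \tag{12}$$
Their wave vectors $\kappa=(p,q)$ fill five lines: $q=0$, $p=0$ and $q=\omega^jp$, where $\omega$ is a primitive cube root of unity. We label the lines by $a,b,c$ and put $k=p+q$. The values $\mu_a=q/k$ on these lines are the five distinct eigenvalues of $J$.

Every left eigenvector $\ell$ of $J$ has $\ell_3\ne0$. Otherwise the equation $\ell J=\mu\ell$ would give $\ell_2=0$, $\ell_4=\mu\ell_1$ and $\mu\ell_4=0$. Then $\ell_4=0$, and $\ell_1=\ell_5=\mu\ell_5=\ell_4=0$.

Let $G_0$ diagonalize $J$. There is a series $G=\Delta G_0(1+G_2D^{-2}+G_3D^{-3}+\cdots)$, with $G_j$ an off-diagonal matrix over $\mathcal A$ of weight $j$, such that
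$$\hat F:=G^{-1}F'G-G^{-1}D_y(G)=\operatorname{diag}(F_a),\qquad F_a=\mu_aD+\rho_aD^{-1}+\cdots .$$
The $G_j$ are found successively, because $\operatorname{ad}\operatorname{diag}(\mu_a)$ is invertible on off-diagonal matrices.

Each $\rho_a$ has weight 2, so it is linear in $u,v,w$ and can be computed on constant solutions. There the symbol $q=F_a(k)$ satisfies the dispersion relation
$$pq(p^3-q^3-3vp+3wq)=3u(p^3-q^3),\qquad p=k-q.$$
For the line $q=0$ this gives
$$F_a=3uD^{-1}+\cdots. \tag{13}$$

We also need bilinear operators. We represent them by symbols $\Theta=\sum_{d\le d_0}\Theta_d$, where $\Theta_d\in\mathcal C[k_1^{\pm1},k_2^{\pm1},(k_1+k_2)^{-1}]$ is homogeneous of degree $d$. Composition with a pseudodifferential operator $A$ is given by the Leibniz rule:
$$A\circ\Theta=\sum_{s\ge0}\frac{A^{(s)}(k_1+k_2)\,D^s\Theta}{s!},\qquad \Theta\circ(A\otimes1)=\sum_{s\ge0}\frac{\partial_{k_1}^s\Theta\;(D^sA)(k_1)}{s!},$$
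and similarly for $1\otimes A$. These operations obey the usual associativity rules and multiply leading terms.

Consider $\hat F''=G^{-1}\circ F''\circ(G\otimes G)$. Its component $\hat F''^{\,c}_{ab}$ has degree at most $-1$. To find the term of degree $-1$, evaluate the polarization of $(vu)_x-(wu)_y$ on two waves (12), with $\kappa_1$ on the line $a$ and $\kappa_2$ on the line $b$. Since $\ell_3\ne0$, this term is a nonzero constant times
$$\frac{(p_1p_2p_3-q_1q_2q_3)(p_1q_2+p_2q_1)}{(k_1k_2k_3)^2},\qquad \kappa_3=-\kappa_1-\kappa_2. \tag{14}$$

By a *triad* we mean any ordering of a triple
$$(1,\omega^j),\quad(-1,-\omega^l),\quad(0,\omega^l-\omega^j),\qquad j\not\equiv l\pmod 3,$$
or of its image under $p\leftrightarrow q$. The three vectors sum to zero and lie on three distinct lines, and each of the five lines occurs in some triad. Expression (14) is nonzero on every triad. Indeed, exactly one of $p_1p_2p_3$ and $q_1q_2q_3$ vanishes, and $p_1q_2+p_2q_1$ has the form $\pm\omega^j\pm\omega^l$.

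Let a triad lie on the lines $a,b,c$, and let $A=\mu_cD+O(D^{-1})$. If $\Theta\neq0$ has leading term $\Theta_d$, then
$$D_y(\Theta)+\Theta\circ(F_a\otimes1+1\otimes F_b)-A\circ\Theta \tag{15}$$
has leading term $(\mu_ak_1+\mu_bk_2-\mu_c(k_1+k_2))\Theta_d$. Consequently, *the leading term of any expression (15) vanishes on the triad.*

**Lemma 3.** *If $g\in\mathcal C$ satisfies $D_yg=\mu_cDg$ for some $c$, then $g$ depends only on $x$ and $y$. Moreover, $u\notin D_y\mathcal C$.*

*Proof.* Let $\varphi_a$ be the components of the row $g'G$. The first Fréchet derivative of the equation gives $D_y(\varphi_a)+\varphi_aF_a=\mu_cD\circ\varphi_a$. Comparing leading terms, we get $\varphi_a=0$ for $a\ne c$.

Choose a triad on lines $a,b,c$. The second Fréchet derivative shows that $-\varphi_c\circ\hat F''^{\,c}_{ab}$ has the form (15), with $A=\mu_cD$ and $\Theta=(g''\circ(G\otimes G))_{ab}$. Since (14) is nonzero on the triad, $\varphi_c=0$. Thus $g'=0$.

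Suppose that $u=D_yg$. Then $D_y(D_xg-v)=0$, so the first part, with $\mu_c=0$, gives $Dg=u+v+h(x,y)$. The variational derivative in $u$ of this equality reads $0=1$. ∎

*Proof of Theorem 2.* Regard the symmetry $X$ as a five-component vector field in $z$, and put $\hat X=G^{-1}X'G-G^{-1}X(G)$. The first Fréchet derivative of the symmetry condition $D_yX=F'[X]$ gives
$$D_y(\hat X)-X(\hat F)=[\hat F,\hat X]. \tag{16}$$
The $\mu_a$ are distinct, so a comparison of leading terms shows that the off-diagonal entries of $\hat X$ vanish. Write $\hat X=\operatorname{diag}(X_a)$, and let $r$ be its order. We use induction on $r$.

Suppose that $r<0$. Then $\Delta^{-1}X'\Delta$ has negative order, so the rows of the differential operator $X'$ belonging to $u,v,w$ vanish. Hence $U,V,W$ depend only on $x,y$. The coefficients of $v_x,u_x,u_y$ in the linearization of the first equation of (1) then give $U=V=W=0$.

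Now let $r\ge0$, and let $f_a$ be the coefficient of $D^r$ in $X_a$. By (16),
$$D_yf_a=\mu_aDf_a. \tag{17}$$
Define a function $\Omega$ on the five lines by $\Omega(\kappa)=f_ak^r$ on the line $a$.

Put $\hat X''=G^{-1}\circ X''\circ(G\otimes G)$. The second Fréchet derivative of the symmetry condition gives
$$\begin{aligned}&D_y(\hat X'')+\hat X''\circ(\hat F\otimes1+1\otimes\hat F)-\hat F\circ\hat X''\\&\qquad=X(\hat F'')+\hat F''\circ(\hat X\otimes1+1\otimes\hat X)-\hat X\circ\hat F''.\end{aligned}$$
The components on the left have the form (15). Those on the right have degree at most $r-1$. Their term of degree $r-1$ is a nonzero constant times the product of (14) and $f_ak_1^r+f_bk_2^r-f_c(k_1+k_2)^r$. It follows that
$$\Omega(\kappa_1)+\Omega(\kappa_2)=\Omega(-\kappa_3)\quad\text{for every triad.} \tag{18}$$

If $r$ were even, the different orderings of each triad would force $\Omega=0$, contrary to the choice of $r$. So $r$ is odd. With $g_j=\Omega(1,\omega^j)$, equations (18) become
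$$\begin{aligned}g_j-g_l&=(\omega^j-\omega^l)^r\,\Omega(0,1),\\ \omega^{-jr}g_j-\omega^{-lr}g_l&=(\omega^{-j}-\omega^{-l})^r\,\Omega(1,0).\end{aligned} \tag{19}$$
In particular, $g_0,g_1,g_2$ determine $\Omega$.

By homogeneity, $\hat K_r$ and $\hat{\bar K}_r$ have order at most $r$, with constant coefficients at $D^r$. The linear parts $D_x^ru$ and $D_y^ru$ show that $g_j=1$ for $K_r$ and $g_j=\omega^{jr}$ for $\bar K_r$. For $S$ we have $r=1$ and $g_j=x+\omega^jy$.

Suppose that $3\mid r$. Summing the first equation of (19) over $(j,l)=(0,1),(1,2),(2,0)$ gives $3(1-\omega)^r\Omega(0,1)=0$. So all $g_j$ equal one function $\alpha$. By (17), $D_y\alpha=\omega^jD_x\alpha$ for all $j$, so $\alpha$ is constant. Then $X-\alpha K_r$ has lower order.

Suppose that $3\nmid r$. Then
$$(\omega^j-\omega^l)^r=\varepsilon(\omega^{jr}-\omega^{lr}),\qquad \varepsilon=\frac{(1-\omega)^r}{1-\omega^r},$$
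and (19) gives
$$g_j=\alpha+\beta\omega^{jr},\qquad\alpha=\varepsilon\,\Omega(1,0),\qquad\beta=\varepsilon\,\Omega(0,1).$$
Equation (17) on the lines $q=0$, $p=0$ and $q=p$ yields
$$D_y\alpha=0,\qquad D_x\beta=0,\qquad D_x\alpha=D_y\beta=:\gamma.$$
Both $D_x$ and $D_y$ kill $\gamma$, so it is constant. Hence $\alpha=\gamma x+\alpha_0$ and $\beta=\gamma y+\beta_0$ with constant $\alpha_0,\beta_0$. If $r=1$, then $X-\gamma S-\alpha_0K_1-\beta_0\bar K_1$ has lower order.

If $r\ge5$, consider the entry $X_a=fD^r+f^{(1)}D^{r-1}+f^{(2)}D^{r-2}+\cdots$ for the line $q=0$, where $f=\alpha/\varepsilon$. By (13), the coefficient of $D^{r-2}$ in (16) is
$$D_yf^{(2)}=-3u\,Df-3rf\,Du .$$
Since $D_yf=0$ and $Du=D_y(u+v)$, this reads
$$\frac{3\gamma}{\varepsilon}\,u=-D_y\big(f^{(2)}+3rf(u+v)\big).$$
Lemma 3 gives $\gamma=0$. So $X-\alpha_0K_r-\beta_0\bar K_r$ has lower order, which completes the induction. ∎

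It remains to compare (6) with the operator $\mathfrak R_{\rm MS}(X)=\mathfrak L X+\mathfrak M\vec Z$ of [1]. We use the main result of [1]: this expression is a symmetry whenever $X$ solves the linearization of (1) and $Z_1,\dots,Z_5$ solve system (7) of that paper. We also need two facts that can be read off the formulas there.

First, put
$$\hat Z_4=Z_4-\tfrac12u^2Z_1-(uw-\tfrac12v^2)Z_2,\qquad \hat Z_5=Z_5-(uv-\tfrac12w^2)Z_1-\tfrac12u^2Z_2.$$
Then the derivatives of $Z_1,Z_2,Z_3,\hat Z_4,\hat Z_5$ are local in $X$, and
$$\mathfrak R_{\rm MS}X=\mathfrak LX+Z_1\mathbf S_1+Z_2\mathbf S_2+\tfrac23Z_3\mathbf S_3-2\hat Z_4\mathbf S_4-2\hat Z_5\mathbf S_5. \tag{20}$$
Here $\mathbf S_1,\dots,\mathbf S_5$ are the polynomial seed symmetries of [1]. The linear parts of their first components are $-u_{xxxyy}$, $-u_{xxxxx}$, $-u_{xxx}$, $u_x$, $u_y$. By Theorem 2, therefore,
$$(\mathbf S_1,\dots,\mathbf S_5)=(-\bar K_5,\,-K_5,\,-K_3,\,K_1,\,\bar K_1). \tag{21}$$

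Second, at the zero solution $\mathfrak M=0$ and
$$\mathfrak L=\begin{pmatrix}D_x^6&0&0\\ \frac{28}{27}D_x^4D_y^2&-\frac1{27}D_x^6&0\\ \frac{28}{27}D_x^5D_y&0&-\frac1{27}D_y^6\end{pmatrix}.$$
So $\mathfrak R_{\rm MS}$ multiplies the wave (12) by $p^6$ if $p^3=q^3$, by $-p^6/27$ if $q=0$, and by $-q^6/27$ if $p=0$.

**Theorem 3.** *For $m=n=3$ we have $\mathfrak R=\mathfrak R_{\rm MS}$. Hence all three conjectures of [1] are true.*

*Proof.* We first compute $\mathfrak R$ at the zero solution. For the wave (12), the operator $T$ in (7) can be chosen to be $e^{px+qy}$ times an operator with constant coefficients. The image is then a multiple of the same wave.

Apply (7) to the function $e^{\nu x}$, which $H$ annihilates. For $\nu=-p$ the term $HT$ drops out, and $\tilde U=p^6U$. If $q=0$, take $\nu=p/(\omega-1)$. Then $(p+\nu)^3=\nu^3$, so the term $[B,T]$ drops out, and $\tilde V=\nu^6V=-p^6V/27$. The case $p=0$ is symmetric. Thus the two operators agree at the zero solution.

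By (9), (20) and (21), their difference in the variables $z$ has the form
$$\mathfrak D_0X+\sum_{i=1}^5\eta_i\mathbf S_i,\qquad D\eta_i=\gamma_iX,\qquad D_y\eta_i=\tilde\gamma_iX,$$
where $\mathfrak D_0,\gamma_i,\tilde\gamma_i$ are matrix differential operators in $D$ over $\mathcal A$. Integrating by parts and absorbing the local terms in $\mathfrak D_0$, we may assume that the $\gamma_i$ have order zero.

For every solution $X$ of the linearized system, the equations for $\eta_i$ are compatible and the difference is a symmetry. In operator form these statements read
$$D_y(\gamma_i)+\gamma_iF'=D\circ\tilde\gamma_i,\qquad D_y(\mathfrak E)=[F',\mathfrak E],\qquad \mathfrak E:=\mathfrak D_0+\sum_i\mathbf S_iD^{-1}\gamma_i .$$
As for (16), it follows that $G^{-1}\mathfrak EG$ is diagonal. If its entry with index $a$ is nonzero, then its leading coefficient $g\in\mathcal A$ satisfies $D_yg=\mu_aDg$. By Lemma 3, $g$ is a nonzero constant. This is impossible, since $\mathfrak E$ vanishes at the zero solution. Hence $\mathfrak E=0$.

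Thus $\mathfrak D_0=0$ and $\sum_i\mathbf S_iD^s(\gamma_i)=0$ for all $s\ge0$. The $\mathbf S_i$ are linearly independent over $\mathbb C$, so the Wronskian criterion gives $\gamma_i=0$. Then $\tilde\gamma_i=0$ as well, and the $\eta_i$ are constants. They are absorbed in the constants of integration, so $\mathfrak R=\mathfrak R_{\rm MS}$. The conjectures now follow from Theorem 1 and (21). ∎

We close with a remark on the nonlocal terms. It was observed in [1] that they are unusual, because they involve derivatives of the symmetry. The proof above shows that this comes from integrating in the characteristic directions $x$ and $y$. In terms of $D$ and the Cauchy data, (9) takes the standard weakly nonlocal form, a differential operator plus terms $KD^{-1}\gamma$, for all $m$ and $n$. Theorem 2, on the other hand, relies on the characteristic speeds being distinct, and we do not know whether it extends to all $(m,n)$.
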